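# Automorphisms of non-spherical buildings displace chambers at the maximal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramenko and Brown proved that a nontrivial automorphism φ of a thick building of purely infinite type has unbounded displacement. We show that the displacement grows as fast as the triangle inequality allows. In rank $r$, every moved chamber $C$ starts a geodesic ray $(C_n)$ with
$$d(C_n,\varphi C_n)\ge d(C,\varphi C)+2n-4r-c,$$
where $c$ is an absolute constant. Both the rate 2 and the linear dependence on $r$ are optimal. We also obtain the rate 2 in infinite rank, and without thickness outside the affine factors.

## 1. Introduction

Let Δ be a building of type $(W,S)$, viewed as a set of chambers with Weyl distance δ and gallery distance $d=\ell\circ\delta$. A *component* is the vertex set $T\subseteq S$ of a connected component of the Coxeter diagram. We write $w_T$ for the $W_T$-coordinate of $w\in W$. The type is *purely infinite* if $W_T$ is infinite for every component $T$.

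For an automorphism φ, not necessarily type-preserving, put
$$f(C)=d(C,\varphi C),\qquad M_C(n)=\max\{f(D): d(C,D)\le n\}.$$
The triangle inequality gives
$$M_C(n)\le f(C)+2n. \tag{1}$$
A *ray* is a gallery $(C_n)_{n\ge0}$ with $d(C_0,C_n)=n$ for all $n$. It has *loss at most $K$* if
$$f(C_n)\ge f(C_0)+2n-K\quad\text{for all }n.$$

### Previous results

Abramenko and Brown [AB] proved that $f$ is unbounded if Δ is thick of purely infinite type and $\varphi\ne\mathrm{id}$. Their proof gives $M_C(n)\ge f(C)+n$ when $\varphi C\neq C$, which is half the rate in (1). To my knowledge this is the best general bound available. Their method was later applied to twin and spherical buildings [DPV, PV].

For thin buildings, Marquis and Raum [MR, Theorem C], extending Rostami [R], proved the following. Let $W$ be infinite, irreducible and of finite rank, and let $w\ne1$ not be a translation of an affine group. Then successive conjugations by generators make the length of $w$ tend to infinity without ever decreasing it. Their theorem gives no rate.

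### New results

Two walls of $W$ *cross* if all four intersections of their half-spaces contain chambers. For finite $J\subseteq S$, let $\nu(J)$ be the largest size of a family of pairwise crossing walls of $W_J$. This number is finite by [NR]; see also [CH, Theorem 1.5].

**Theorem A.** *There is an absolute constant $c$ with the following property. Let Δ be a thick building of purely infinite type and finite rank $r$, let φ be an automorphism, and suppose $\varphi C\ne C$. Then there is a ray starting at $C$ with*
$$d(C_n,\varphi C_n)\ \ge\ d(C,\varphi C)+2n-\min\{4r+c,\ \nu(S)\}\qquad\text{for all }n.$$
*Conversely, for each $r\ge2$ there are such Δ, φ and $C$ with $M_C(n)\le f(C)+2n-(r-1)$ for all large $n$.*

**Theorem B.** *Let φ be an automorphism of an arbitrary building, of any rank. Let $C$ be a chamber and $T$ a component with $W_T$ infinite and $\delta(C,\varphi C)_T\ne1$. If $T$ is affine, assume that the panels with type in $T$ have at least three chambers. Then some ray starting at $C$ has loss at most $K$, where $K$ depends only on $(W_T,T)$. If $T$ is an infinite set, one can take $K=2$.*

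Thickness cannot be dropped for affine $T$ (Remark 12). What remains true in general is a dichotomy.

**Theorem C.** *Let φ be an automorphism of any building of purely infinite type. Then either $f$ is constant, or $\liminf_n M_C(n)/n>0$ for every $C$.*

Abramenko and Brown deduced from their theorem that cobounded groups have trivial centre. Part (ii) below makes this quantitative for uniform lattices.

**Corollary D.** *Let Δ be thick of purely infinite type, and let $\varphi\neq\mathrm{id}$.*

*(i) For every chamber $C$, the sequence $M_C(n)-2n$ is eventually constant. The values of $f$ include all large integers of some parity.*

*(ii) Suppose the rank is finite and every panel has at least $q+1$ chambers, where $q\ge 2$ is an integer. Let $G\le\operatorname{Aut}\Delta$ act on chambers with finitely many orbits and finite stabilisers, and fix a chamber $O$. Then there is $a>0$ such that, for all large $R$, at least $a\,q^{R/2}$ distinct $G$-conjugates ψ of φ satisfy $d(O,\psi O)\le R$.*

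The exponent in (ii) is attained by free groups acting on their Cayley trees. I do not determine the exact worst loss in rank $r$, which lies between $r-1$ and $4r+c$. The constant in Theorem B for non-thick buildings of finite rank comes from a compactness argument.

## 2. Preliminaries

We use standard facts about Coxeter groups and buildings from [AB2].

Let $N(x)$ be the set of walls separating $1$ from $x\in W$. Then $\ell(x^{-1}y)=|N(x)\triangle N(y)|$.

Put $\widehat W=W\rtimes\operatorname{Aut}(W,S)$ and $\ell(w\sigma)=\ell(w)$. This group acts on $W$ by $(w\sigma)\cdot x=w\sigma(x)$. It also acts on the root system Φ, with $\sigma\alpha_s=\alpha_{\sigma(s)}$. For $g\in\widehat W$, a letter $s\in S$ is

- a *left descent* if $\ell(sg)<\ell(g)$, equivalently $g^{-1}\alpha_s<0$;
- a *right descent* if $\ell(gs)<\ell(g)$, equivalently $g\alpha_s<0$;
- *stuck* if $g\alpha_s=\alpha_s$, equivalently $sg=gs$ and $\ell(sg)>\ell(g)$.

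The *Demazure product* $*$ is the associative product on $W$ for which $w*s$ is the longer of $w,ws$, and $s*w$ is the longer of $w,sw$. The Demazure product of the letters of a word is the Bruhat-largest product of a subword. We have $x*y=x'y$ for some $x'$ with $\ell(x*y)=\ell(x')+\ell(y)$, and similarly on the other side. Put $x*(w\sigma)*y=(x*w*\sigma(y))\sigma$.

Let σ be the diagram automorphism induced by φ. The *state* at a chamber $E$ is
$$g_E=\delta(E,\varphi E)\,\sigma\in\widehat W.$$
Thus $f(E)=\ell(g_E)$, and the state of $\varphi^{-1}$ at $E$ is $g_E^{-1}$. If $E'$ is $s$-adjacent to $E$, then
$$g_{E'}\in\{g_E,\ sg_E,\ g_Es,\ sg_Es\}. \tag{2}$$

**Lemma 1** ([AB, §2]). *If $(W,S)$ is purely infinite and $w\ne1$, there is $s\in S$ with $\ell(sw)>\ell(w)$ and $w^{-1}sw\notin S$.*

## 3. Rays of bounded loss

For $g\in\widehat W$ and $s\in S$, define the *step*
$$g\circ s=s^{1-\varepsilon}\,g\,s^{1-\varepsilon'}.$$
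Here $\varepsilon=1$ if $s$ is a left descent of $g$, and $\varepsilon=0$ otherwise. The exponent $\varepsilon'$ is defined likewise using right descents. Note that $(g\circ s)^{-1}=g^{-1}\circ s$. There are three kinds of step.

- If $s$ is stuck or a descent on both sides, then $g\circ s=g$.
- If $s$ is a descent on exactly one side, the length increases by 1. We call the step *slow*.
- Otherwise the length increases by 2, because $sg^{-1}\alpha_s>0$.

Steps of the last two kinds, and their letters, are called *active*. If $s$ is not stuck, then $g\circ s=s*g*s$, so $s$ is a descent of $g\circ s$ on both sides.

The next lemma is essentially the local construction of [AB, §3].

**Lemma 2.** *Suppose $s$ is active for $g_E$ and the $s$-panel of $E$ has at least three chambers. Then some $E'\neq E$ in this panel has $g_{E'}=g_E\circ s$.*

*Proof.* Put $w=\delta(E,\varphi E)$. If $\ell(sw\sigma(s))=\ell(w)+2$, any $E'\ne E$ in the panel works.

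If $s$ is a right descent only, choose $E'\neq E$ so that $\varphi E'$ is not the projection of $E$ onto the $\sigma(s)$-panel of $\varphi E$. Then $\delta(E,\varphi E')=w$, so $\delta(E',\varphi E')=sw$. If $s$ is a left descent only, apply this to $\varphi^{-1}$. ∎

We now control the slow steps. The idea of bounding folds of a gallery by pairwise crossing walls was used by Chen and Hu [CH] to bound Lusztig's $a$-function.

**Lemma 3.** *Let $x=s_1\cdots s_n$ be reduced. Let $g_j=g_{j-1}\circ s_j$, and suppose no $s_j$ is stuck for $g_{j-1}$. Let $s$ be active for $g_n$.*

*(a) The word $s_1\cdots s_ns$ is reduced.*

*(b) If the step $s$ is slow, the wall $H$ between $x$ and $xs$ crosses every wall in $N(x)$.*

*Proof.* We have $g_n^{\pm1}=x^{-1}*g_0^{\pm1}*x$. So each of $g_n$ and $g_n^{-1}$ has the form $\tau b^{-1}x$, where τ is a diagram automorphism and $\ell(b^{-1}x)=\ell(b)+\ell(x)$. Hence every right descent of $x$ is a descent of $g_n$ on both sides. This proves (a).

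For (b), after inverting if necessary, assume that $s$ is a right descent of $g_n=\tau b^{-1}x$. Additivity of lengths gives $N(b)\cap N(x)=\emptyset$. Since $N(xs)=N(x)\sqcup\{H\}$ and $\ell(b^{-1}xs)<\ell(b^{-1}x)$, we have $H\in N(b)$. For any $H'\in N(x)$, the chambers $1,x,b,xs$ therefore lie in the four different quadrants of $H$ and $H'$. ∎

Until the end of §4, let $T$ be a component of finite rank with $W_T$ infinite. Assume that panels with type in $T$ have at least three chambers, and that $\delta(C,\varphi C)_T\ne1$.

Consider any sequence of steps with letters in $T$, starting from the state of a chamber. We realise each active step by Lemma 2, and stay at the same chamber at every other step. By Lemma 3(a), the active letters form a reduced word. This gives the following principle.

> **(★)** If infinitely many steps are active, the chambers visited form a ray whose loss is at most the number of slow steps.

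**Proposition 4.** *Some ray starting at $C$ has loss at most $\nu(T)$.*

*Proof.* If the current state $w\sigma$ has $w_T\ne1$, Lemma 1 for $W_T$ provides an active letter $s\in T$. After this step $s$ is a left descent, so the new $T$-coordinate is again nontrivial. We can thus make active steps forever. By Lemma 3(b), the walls of the slow steps cross pairwise. Now apply (★). ∎

## 4. A bound linear in the rank

The number $\nu(T)$ is quadratic in the rank for the classical affine types, and it is unbounded already in rank 3. To do better we must choose the steps carefully.

**Lemma 5.** *Let $g\in\widehat W$.*

*(a) Suppose $t,u\in S$ do not commute, $u$ is stuck for $g$, and $t$ is not. Then $u$ is not stuck for any of $tg$, $gt$, $tgt$.*

*(b) Suppose every letter of $J\subseteq S$ is stuck or a left descent for $g$. Let $F\subseteq J$ be the set of stuck letters. Then $g^{-1}\beta<0$ for all $\beta\in\Phi_J^+\setminus\Phi_F$.*

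*Proof.* (a) We have $t\alpha_u=\alpha_u+\lambda\alpha_t$ with $\lambda\neq0$. If $tg$ or $gt$ fixed $\alpha_u$, so would $t$. If $tgt$ fixed $\alpha_u$, then $g$ would fix $t\alpha_u$, and hence $\alpha_t$.

(b) The coordinates of $g^{-1}\beta$ outside $F$ are nonpositive. They are not all zero, since $g$ fixes the span of $\Phi_F$ pointwise and β is not in that span. ∎

As in [MR], fix a minimal subset $J\subseteq T$ with $W_J$ infinite. Call a state *ready* if some letter of $J$ is not stuck for it.

A ready state has an active letter in $J$. Otherwise Lemma 5(b) would apply with $\Phi_F$ finite and $\Phi_J$ infinite, and $g^{-1}$ would invert infinitely many positive roots. Steps with letters in $J$ preserve readiness, since they either leave the state unchanged or create a descent in $J$.

**Proposition 6.** *There is an absolute constant $c$ such that every ready state starts a sequence of steps in $J$ with infinitely many active steps and at most $\max\{4|J|,c\}$ slow ones.*

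By Lannér's classification [D, §6.9], $W_J$ is an irreducible affine group or a compact hyperbolic simplex group. There are only finitely many of the latter in rank greater than 3. So, with finitely many exceptions, $J$ is one of the following:

1. of type $\tilde A_m$, $\tilde B_m$, $\tilde C_m$ or $\tilde D_m$, with $m\ge5$;
2. a compact hyperbolic triangle type with a label $m\ge20$.

For the exceptions, any infinite sequence of active steps in $J$ has at most $\nu(J)$ slow steps, by Lemma 3. Let $c$ be the maximum of 17 and these finitely many numbers $\nu(J)$. It remains to treat the two families.

### 4.1. Classical affine types

Let $W_J$ act on its Euclidean space $\mathbb E$, with the usual coordinates. A bar denotes the linear part of an isometry. Put $\mu=e_1$, projected to the sum-zero hyperplane in type $A$. Let $\mathcal O$ be the orbit of μ under the finite Weyl group, so that $|\mathcal O|\le2m$.

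For $h\in\widehat{W_J}$, the map $\bar h$ is a signed permutation of the coordinates. In type $A$ it is plus or minus a permutation. It follows that
$$\langle\eta-\mu,\ \mu-\bar h\mu\rangle\le0\qquad\text{for all }\eta\in\mathcal O. \tag{3}$$
Indeed, this is clear if $\eta=\mu$ or $\bar h\mu=\mu$. Otherwise $\langle\eta-\mu,\mu\rangle\le-1$ and $\langle\eta-\mu,-\bar h\mu\rangle\le1$.

Choose a generic point $p$ in the fundamental alcove. The half-line $p(t)=p+t\mu$ meets walls $H_1,H_2,\dots$ one at a time, at times $t_1<t_2<\cdots$. Put $t_0=0$. The alcoves it traverses are $x_j=s_1\cdots s_j$, for an infinite reduced word $s_1s_2\cdots$ in $J$.

Starting from the ready state $g_0$, put $g_j=g_{j-1}\circ s_j$. Every letter of $J$ occurs infinitely often, because proper subsets of $J$ generate finite groups. So infinitely many steps are active.

We show that at most $2m-1$ steps are left descents only. The same bound applied to $g_0^{-1}$ then shows that at most $4m-2<4|J|$ steps are slow.

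Let $\rho_j$ be the reflection in $H_j$, and put $h_j=x_jg_jx_j^{-1}$. Let $\varepsilon_j,\varepsilon_j'$ be the exponents of the $j$-th step. Then
$$h_j=\rho_j^{\varepsilon_j}\,h_{j-1}\,\rho_j^{\varepsilon'_j}.$$
Moreover, $\varepsilon_j=1$ exactly when $H_j$ separates $x_{j-1}$ from $h_{j-1}\cdot x_{j-1}$.

Let $\pi:W\to W_J$ be the projection onto the residue $W_J$. It is $W_J$-equivariant, maps residues onto residues, and preserves the sides of each wall of $W_J$. We define points $z_j(t)\in\mathbb E$ for $t_j\le t\le t_{j+1}$, in two cases.

*Case 1: $\pi(g_0\cdot W_J)=W_J$.* Every wall of $W_J$ is then a wall of the residue $g_0\cdot W_J$. Thus $g_0^{-1}$ preserves the span of $\Phi_J$, and hence $g_0\Phi_J=\Phi_J$. Write $g_0=yg'$, where $y\in W_J$ and $g'$ has no left descent in $J$. Then $g'$ preserves $\Phi_J^+$, so it permutes the simple roots of $J$.

The steps depend only on the action on $\Phi_J$. We may therefore assume $W=W_J$ and $g_0\in\widehat{W_J}$. Put $z_j(t)=h_jp(t)$.

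*Case 2: $\pi(g_0\cdot W_J)\neq W_J$.* Each $\pi(h_j\cdot W_J)$ is a $W_J$-translate of this proper residue. It is therefore the set of alcoves containing a certain nonempty face. Let $z_j(t)$ be the barycentre of that face, independently of $t$.

In both cases $z_j(t)$ lies in the closed alcove $\pi(h_j\cdot x_j)$, and $z_j(t_j)=\rho_j^{\varepsilon_j}z_{j-1}(t_j)$. Put $v_j(t)=p(t)-z_j(t)$. Since $\rho_j$ fixes $p(t_j)$,
$$v_j(t_j)=\bar\rho_j^{\,\varepsilon_j}\,v_{j-1}(t_j).$$
For $\eta\in\mathcal O\setminus\{\mu\}$, the function $t\mapsto\langle\eta-\mu,v_j(t)\rangle$ is non-increasing in Case 1, by (3). It is strictly decreasing in Case 2, where $v_j'(t)=\mu$. Define
$$Q_j=\{\eta\in\mathcal O:\langle\eta-\mu,v_j(t_j)\rangle>0\}.$$

**Claim.** *We have $|Q_j|\le|Q_{j-1}|$, with strict inequality if $s_j$ is a left descent only.*

Write $v=v_{j-1}(t_j)$. By monotonicity, $Q_{j-1}$ contains every η with $\langle\eta-\mu,v\rangle>0$. If $\varepsilon_j=0$, this gives $Q_j\subseteq Q_{j-1}$.

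Suppose $\varepsilon_j=1$, and put $\mu'=\bar\rho_j\mu\neq\mu$. The point $z_{j-1}(t_j)$ lies on the closed side of $H_j$ into which μ points. Hence $\langle\mu'-\mu,v\rangle\ge0$, with equality only if $z_{j-1}(t_j)\in H_j$. It follows that
$$\bar\rho_jQ_j=\{\eta\in\mathcal O:\langle\eta-\mu',v\rangle>0\}\subseteq Q_{j-1}\setminus\{\mu'\}.$$

It remains to show that $\mu'\in Q_{j-1}$ when $s_j$ is not a right descent. In Case 2 this follows from strict monotonicity. In Case 1 it can fail only if $h_{j-1}p(t_j)\in H_j$. As $p(t_j)$ lies on just one wall, this forces $h_{j-1}H_j=H_j$. Then $s_j$ commutes with $g_{j-1}$, so it is also a right descent. This proves the claim.

Since $|Q_0|\le2m-1$, the required bound follows.

### 4.2. Triangle groups

Let $J=\{s,t,u\}$, with $m=m_{st}\ge20$ and $m_{tu}\ge3$. Let $o\in\mathbb H^2$ be the vertex fixed by $s$ and $t$. Call the $m$ walls through $o$ *radial*.

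**A non-radial wall of $W_J$ crosses at most six radial walls.** Let $R$ be the distance from $o$ to the wall $H_u$ of $u$. The fundamental triangle has no obtuse angle, so the perpendicular from $o$ to $H_u$ lies in it. Hyperbolic trigonometry gives
$$\tfrac12\le\cos(\pi/m_{tu})\le\cosh R\,\sin(\pi/m).$$
The open disc of radius $R$ about $o$ lies in the union of the triangles at $o$, and meets no non-radial wall. A non-radial wall therefore subtends an angle $2\theta$ at $o$, where
$$\sin\theta\le1/\cosh R\le2\sin(\pi/m)<\sin(3\pi/m).$$
So $2\theta<6\pi/m$, which proves the assertion.

Let $n(g)$ be the number of radial walls in $N(g\cdot1)$. We need three facts.

(i) *If $u$ is stuck or a left descent, then $n(g)\le6$.* Put $w=g\cdot1$, and let $L\in N(w)$ be radial. If $u$ is a left descent, $w$ lies beyond both $L$ and $H_u$. If $u$ is stuck, $uw$ does, since it is adjacent to $w$ across $H_u$. The other three quadrants contain $1$, $u$ and the reflection in $L$. So $L$ crosses $H_u$.

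(ii) *If one of $s,t$ is a left descent and the other is stuck, then $n(g)=m-1$.* This follows from Lemma 5(b).

(iii) *A step with letter $s$ or $t$ changes $n(g)$ by at most 2.* Multiplication by that letter on either side changes $n(g)$ by at most 1.

Start from a ready state, and make active steps in $J$ until $u$ is not stuck. At most two are needed: consecutive active letters differ, and an active step with letter $t$ frees $u$ by Lemma 5(a).

Next make the step $u$. Now $u$ is a descent on both sides, so $n(g)\le6$ and one of $s,t$ is active. Starting with that letter, make seven steps alternating between $s$ and $t$. Before each of them $n(g)\le18<m-1$, so by (ii) none is stuck.

Let $y$ be the product of these seven letters. The state now has $y^{-1}$ as a prefix, so $n(g)\ge7$. By (i), $u$ is not stuck. Make the step $u$, and then continue forever with active steps in $J$.

Apply Lemma 3 to the steps beginning with the reduced word $yu$. The wall of each slow step after $yu$ crosses the seven radial walls in $N(y)$, so it is itself radial. It also crosses the non-radial wall $yH_u$. Hence there are at most six such steps. In total at most $2+1+7+1+6=17$ steps are slow. This completes the proof of Proposition 6. ∎

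### 4.3. Reaching a ready state

**Proposition 7.** *Some ray starting at $C$ has loss at most $4|T|+c$.*

*Proof.* Some letter of $T$ is a left descent of $g_C$, and so is not stuck. Take a shortest path $s_0,\dots,s_k$ in the diagram from the set of non-stuck letters of $T$ to $J$. Then $s_1,\dots,s_k$ are stuck, and non-consecutive letters of the path commute. The letters $s_0,\dots,s_{k-1}$ are distinct and lie outside $J$.

If $k>0$, move to a chamber $E'$ that is $s_0$-adjacent to $C$ and satisfies $\delta(E',\varphi C)=s_0\delta(C,\varphi C)$. Its state is $s_0g_C$ or $s_0g_Cs_0$. By Lemma 5(a), $s_1$ is no longer stuck, while $s_2,\dots,s_k$ still are.

Repeating this, we reach a ready state along a gallery of type $s_0\cdots s_{k-1}$. Each move decreases $f$ by at most 2, so the loss so far is at most $4k\le4(|T|-|J|)$.

Continue with the ray given by Proposition 6 and (★). Its letters lie in $J$, so the whole gallery has reduced type. The total loss is at most
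$$4(|T|-|J|)+\max\{4|J|,c\}\le4|T|+c.\qquad∎$$

## 5. Proof of Theorem A

For the first assertion, choose a component $T$ with $\delta(C,\varphi C)_T\ne1$, and apply Propositions 4 and 7.

For the second, let $m=r-1$, and let Δ be the Bruhat–Tits building of $\mathrm{Sp}_{2m}(\mathbb Q_p)$. Its diagram is a path $s_0,\dots,s_m$. Let $a$ and $b$ be the longest elements of $\langle s_1,\dots,s_m\rangle$ and $\langle s_0,\dots,s_{m-1}\rangle$, and put $w=a*b$. Then $s_j*w=w$ for $j>0$, and $w*s_j=w$ for $j<m$.

By chamber-transitivity, there is a type-preserving φ with $\delta(C,\varphi C)=w$. If $\delta(C,D)=x$, then $f(D)\le\ell(x^{-1}*w*x)$. Compute this product one letter at a time from a reduced word $x=t_1\cdots t_k$. Each letter adds at most 2 to the length.

Suppose $t_p=s_j$ and some $s_i$ does not occur among $t_1,\dots,t_p$. If $i<j$, the letters with index greater than $i$ commute with those with index less than $i$, and are absorbed by $w$ from the left. So
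$$t_p*t_{p-1}*\cdots*t_1*w=t_{p-1}*\cdots*t_1*w.$$
If $i>j$, the corresponding identity holds on the right. In either case $t_p$ adds at most 1 to the length.

If $x$ involves all $m+1$ generators, this applies to the first occurrences of $m$ of them. Hence $f(D)\le f(C)+2\ell(x)-m$. Only finitely many $x$ omit a generator. Therefore $M_C(n)\le f(C)+2n-m$ for all large $n$. ∎

## 6. Buildings that need not be thick

**Lemma 8.** *Let $\iota:W\to\Delta$ parametrise an apartment containing $C=\iota(1)$ and $\varphi C$. Then $f(\iota(x))\ge\ell(x^{-1}g_Cx)$ for all $x\in W$.*

*Proof.* Write $g_C=w\sigma$. The map $E\mapsto\delta(\varphi C,E)$ from Δ to $W$ does not increase distances. It sends $\iota(x)$ to $w^{-1}x$, and $\varphi\iota(x)$ to $\sigma(x)$. ∎

**Proposition 9.** *Let $T$ be a component with $W_T$ infinite and not affine. There is $K$, depending only on $(W_T,T)$, with the following property. Let $g=w\sigma\in\widehat W$, where $w_T\ne1$ or σ moves a letter of $T$. Then some infinite reduced word in $T$ has prefixes $x_n$ satisfying*
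$$\ell(x_n^{-1}gx_n)\ge\ell(g)+2n-K\quad\text{for all }n.$$
*If $T$ is infinite, one can take $K=2$.*

### 6.1. Proof for infinite $T$

Let $S(w)$ be the finite set of letters in a reduced word for $w$. If $s\notin S(w)$ fails to commute with some letter of $S(w)$, then $\ell(sws)=\ell(w)+2$; see [AB, §2].

Suppose σ moves infinitely many letters of $T$. Choose $s\in T$ with $s\ne\sigma(s)$ and $s,\sigma(s)\notin S(w)$. Then $\ell(sgs)=\ell(g)+2$. Repeating this gives a word of distinct letters, with no loss.

Otherwise σ fixes a letter of $T$, so $\sigma T=T$. The set
$$P=(S(w)\cap T)\cup\{s\in T:\sigma(s)\ne s\}$$
is finite and nonempty. Every connected component of $T\setminus P$ is adjacent to $P$. So for some $p\in P$, those adjacent to $p$ have infinite union. We can therefore choose distinct $s_1,s_2,\ldots\in T\setminus P$ such that each $s_k$ is adjacent to one of $p,s_1,\dots,s_{k-1}$.

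If $p\in S(w)$, the successive conjugations by $s_1,s_2,\dots$ each add 2 to the length.

If $p\notin S(w)$, then $\sigma(p)\ne p$. The element $w'=pw\sigma(p)$ satisfies $\ell(w')\ge\ell(w)$ and $p\in S(w')\cap T\subseteq P$. So the word $ps_1s_2\cdots$ works with $K=2$.

### 6.2. Proof for finite $T$

Assume first that $S=T$. The argument is in the spirit of the usual extension arguments for rank-one isometries.

Let $X$ be the Davis complex of $W$, with its CAT(0) metric [D]. Let $o$ be the vertex $1$, and let $\overline X=X\cup\partial X$ be the visual compactification. The group $\widehat W$ acts properly and cocompactly on $X$. The walls form a locally finite family of convex subsets. We use two published results.

- The group $W$ contains a hyperbolic isometry with an axis $L$ that bounds no flat half-plane [CF, §4].
- Let ξ be an endpoint of such an axis, and let $\eta\in\partial X\setminus\{\xi\}$. Then ξ and η have neighbourhoods $U,V$ in $\overline X$ such that all geodesic segments from $U\cap X$ to $V\cap X$ meet one bounded set [B, Lemmas III.3.1 and III.3.3].

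Let Λ be the set of endpoints of the lines $aL$, for $a\in W$. The second result and compactness of $\overline X$ give the following.

> **(V)** Let $\xi\in\Lambda$, and let $Z\subseteq\overline X$ be closed with $\xi\notin Z$. Then one bounded set meets all segments from $[o,\xi)$ to $Z\cap X$. In particular, only finitely many walls meet both $[o,\xi)$ and $Z$.

**Lemma 10.** *No nontrivial $g\in\widehat W$ fixes Λ pointwise. In particular, Λ is infinite.*

*Proof.* Suppose $g$ fixes Λ pointwise. The union of the lines parallel to $L$ splits as $Y\times\mathbb R$. Here $Y$ is bounded, since $X$ is proper and $L$ bounds no flat half-plane.

Each $W$-conjugate of $g$ fixes both ends of $L$. It therefore preserves this splitting, and translates the $\mathbb R$-factor by plus or minus the stable translation length of $g$. So all these conjugates move a given point of $L$ by a uniformly bounded amount. By properness, $g$ has a finite conjugacy class.

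The elements with finite conjugacy class form a normal subgroup of $\widehat W$. By the theorem of Marquis and Raum quoted in §1, this subgroup meets $W$ trivially. Hence $g=w\sigma$ centralises $W$. Then $w$ normalises $S$, so $w=1$ by Lemma 1, and thus $\sigma=1$.

Finally, the infinite group $W$ acts faithfully on Λ, so Λ is infinite. ∎

Let $A_\xi$ be the set of walls meeting $[o,\xi)$. For $g\in\widehat W$, write $N(g)=N(g\cdot1)$.

**Lemma 11.** *There is a constant $K_0$ such that:*

*(a) for all $a,b\in W$, some $\xi\in\Lambda$ satisfies $|A_\xi\cap N(a)|+|A_\xi\cap N(b)|\le K_0$;*

*(b) for all $g\in\widehat W\setminus\{1\}$, some $\xi\in\Lambda$ satisfies*
$$e(g,\xi):=|A_\xi\cap N(g)|+|A_\xi\cap N(g^{-1})|+|A_\xi\cap gA_\xi|\le K_0.$$

*Proof.* (a) Suppose the minimum over ξ tends to infinity along a sequence $(a_k,b_k)$. Passing to a subsequence, assume $a_ko\to\eta$ and $b_ko\to\eta'$ in $\overline X$. Choose $\xi\in\Lambda\setminus\{\eta,\eta'\}$.

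The closure $Z$ of $\bigcup_k([o,a_ko]\cup[o,b_ko])$ does not contain ξ. Every wall being counted meets both $[o,\xi)$ and $Z$. This contradicts (V).

(b) For a fixed $g\neq1$, Lemma 10 gives $\xi\in\Lambda$ with $g\xi\ne\xi$. Applying (V) to the closure of $g[o,\xi)$ shows that $e(g,\xi)<\infty$.

So if (b) fails, there are distinct $g_k$ with $\min_\xi e(g_k,\xi)\to\infty$. We may assume $g_ko\to\eta$ and $g_k^{-1}o\to\eta'$, with $\eta,\eta'\in\partial X$. Choose $\xi\in\Lambda\setminus\{\eta,\eta'\}$. As in (a), the first two terms of $e(g_k,\xi)$ are bounded.

By (V), there is $R$ such that $[g_k^{-1}o,p]$ passes within $R$ of $o$, for all $k$ and all $p\in[o,\xi)$. Thus $[o,g_kp]$ passes within $R$ of $g_ko$. It follows that $g_kp\to\eta$, uniformly in $p$.

For large $k$, the rays $g_k[o,\xi)$ therefore lie in one closed neighbourhood of η that does not contain ξ. By (V), the third term is bounded too. This is a contradiction. ∎

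If the closed chamber of $x\in W$ meets $[o,\xi)$, then $N(x)\subseteq A_\xi$. So the set of $x$ with $N(x)\subseteq A_\xi$ is infinite. It is also closed under taking prefixes. By König's lemma, there is an infinite reduced word all of whose prefixes satisfy $N(x_n)\subseteq A_\xi$.

Given $g\neq1$, choose ξ by Lemma 11(b). The set of walls separating $x_n$ from $g\cdot x_n$ is $N(x_n)\triangle N(g)\triangle gN(x_n)$. Since $g^{-1}N(g)=N(g^{-1})$, the three pairwise intersections of these sets have total size at most $e(g,\xi)$. Hence
$$\ell(x_n^{-1}gx_n)\ge\ell(g)+2n-2K_0.$$

Now let $S$ be arbitrary. If $\sigma T=T$, apply the above to the nontrivial element $w_T\,\sigma|_T$ of $\widehat{W_T}$.

If $\sigma T\ne T$, put $a=w_T$ and $b=\sigma^{-1}(w_{\sigma T})^{-1}$. For $x\in W_T$ we have
$$\ell(x^{-1}gx)=\ell(g)+2\ell(x)-2|N(x)\cap N(a)|-2|N(x)\cap N(b)|,$$
and Lemma 11(a) applies. This proves Proposition 9. ∎

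### 6.3. Proofs of Theorems B and C

*Proof of Theorem B.* If $T$ is affine, use Proposition 7. Otherwise take the word given by Proposition 9 for $g_C$, put $C_n=\iota(x_n)$, and apply Lemma 8. ∎

*Proof of Theorem C.* Call $g\in\widehat W$ a *translation* if it preserves each component, acts trivially on the non-affine factors, and acts by Euclidean translations on the affine factors. The translations form a normal subgroup containing no element of $S$. Conjugating a translation by an element of $W$ preserves its length. Indeed, within each parallel class, the number of walls separating an alcove from its translate does not depend on the alcove.

Suppose every state $g_E$ is a translation. Then (2) forces $g_{E'}\in\{g_E,sg_Es\}$ whenever $E,E'$ are $s$-adjacent. So $f$ is constant.

Otherwise some $g=g_C=w\sigma$ is not a translation. One of the following then holds for some component $T$.

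- We have $\sigma T\ne T$. Then $\ell(x^{-1}gx)\ge2\ell(x)-\ell(g)$ for all $x\in W_T$.
- The component $T$ is not affine and $g$ acts nontrivially on it. Then Proposition 9 applies.
- The component $T$ is affine and preserved, and the linear part $\bar g$ on this factor is nontrivial. Choose a translation $t_\lambda\in W_T$ with $\bar g\lambda\ne\lambda$. Then the length of $t_\lambda^{-k}gt_\lambda^k=t_{k(\bar g\lambda-\lambda)}g$ grows linearly in $k$.

In each case Lemma 8 gives $\liminf M_C(n)/n>0$. This condition does not depend on $C$. ∎

**Remark 12.** Translations of a thin affine building have constant displacement. Intermediate rates occur as well. Let $g$ be a quarter-turn of the Coxeter complex of type $\tilde C_2$. Up to bounded error, gallery distance is given by a norm $\|v\|=\sum_\alpha|\alpha(v)|$, with one linear form for each of the four wall directions. For $v\neq0$, some α has opposite signs on the perpendicular vectors $v$ and $-\bar gv$. So $0<\|v-\bar gv\|<2\|v\|$, and the growth rate of $M_C(n)$ lies strictly between 0 and 2.

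## 7. Proof of Corollary D

Take a ray $(C_n)$ of finite loss, given by Theorem B.

(i) The values of $f$ at adjacent chambers differ by at most 2. So the integer sequences $M_C(n)-2n$ and $f(C_n)-2n$ are non-increasing. The ray shows that both are bounded below, so both are eventually constant. This proves (i).

(ii) After discarding an initial segment, assume the ray has loss 0. Put $w=\delta(C_0,\varphi C_0)$ and $x=\delta(C_0,C_n)$. Concatenating minimal galleries through $C_n,C_0,\varphi C_0,\varphi C_n$ gives a minimal gallery, so lengths add in the product $x^{-1}w\sigma(x)$.

There are at least $q^n$ chambers $D$ with $\delta(C_0,D)=x$. For each of them, the gallery through $D,C_0,\varphi C_0,\varphi D$ can be taken to have this same reduced type. It is the unique gallery of that type from $D$ to $\varphi D$, and $f(D)=\ell(w)+2n$.

The type-preserving subgroup $G_0$ has finite index in $G$. Let $O_1,\dots,O_k$ represent its orbits on chambers. For some $i$, at least $q^n/k$ of the chambers $D$ have the form $h_DO_i$ with $h_D\in G_0$. Put $\psi_D=h_D^{-1}\varphi h_D$. Then
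$$d(O,\psi_DO)\le2n+\ell(w)+2\max_i d(O,O_i).$$

If $\psi_D=\psi_{D'}$, then $z=h_{D'}h_D^{-1}$ commutes with φ and sends $(D,\varphi D)$ to $(D',\varphi D')$. By uniqueness of the galleries above, $z$ fixes $C_0$. So the map $D\mapsto\psi_D$ has fibres of size at most $|\mathrm{Stab}_G(C_0)|$. We obtain at least $q^n/(k\,|\mathrm{Stab}_G(C_0)|)$ distinct conjugates, which proves (ii). ∎
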